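\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\newtheorem{globaltheorem}{Theorem}
\renewcommand{\theglobaltheorem}{\Alph{globaltheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\Vb}{\overline{\mathcal V}}
\newcommand{\Hi}{\mathcal H}
\newcommand{\F}{\mathfrak F}
\newcommand{\Y}{\mathsf Y}
\newcommand{\M}{\mathsf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\rc}{\mathsf r}
\newcommand{\lie}{\mathfrak}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\curv}{curv}

\title{Higher Virasoro symmetry of superconformal field theories}
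\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, without perturbation theory, that a higher-dimensional Virasoro algebra acts on the local operators of any holomorphic field theory with a convergent operator product expansion, a stress tensor and a gap. This applies to unitary superconformal theories without free gauge fields in dimensions four and six. For $(2,0)$ theories the action extends to $E(3|6)$.
\end{abstract}

\section*{Introduction}

In two dimensions one does not need to assume Virasoro symmetry. The theorem of L\"uscher and Mack \cite{LM} derives it from a stress tensor, scale invariance and positivity, with no reference to a Lagrangian. We prove an analogous theorem in every complex dimension $d$.

The candidate symmetry is known. The Witt algebra is replaced by the dg Lie algebra $\lie{witt}_d$ of derived vector fields on the punctured $d$-disk. Gui and Williams classified its central extensions by invariant polynomials of degree $d+1$ on $\lie{gl}_d$, first for $d=2$ \cite{GW1} and then in general \cite{GW2}. Their work is motivated by the conjecture that these higher Virasoro algebras are quantum symmetries of holomorphic field theories. The main examples of such theories are the holomorphic twists of superconformal field theories.

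Saberi and Williams constructed the classical symmetry for Lagrangian theories \cite{SW}. Its quantization for free fields is studied in \cite{W1,GWW}. For a general four-dimensional superconformal theory, Bomans and Wu computed the binary and ternary brackets of the twisted stress tensor by physical methods \cite{BW}; see also \cite{BGWW}. An action of a dg Lie algebra requires more: a coherent system of homotopies, each of which could be obstructed by an operator-valued anomaly. In six dimensions, moreover, the interacting theories have no known Lagrangian.

We start from axioms for the operator product expansion, given in section \ref{s:theories}. A \emph{holomorphic theory} is a complex $(\V,Q)$ of local operators on $\C^d$, with convergent products, whose cohomology has antiholomorphic weight zero. A \emph{stress tensor} is a cohomology class whose first modes generate translations and $\lie{gl}_d$. The \emph{gap} is a condition on the cohomology in weight at most $d$. For an ordinary vertex algebra it says that the algebra is of CFT type.

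\begin{globaltheorem}\label{thm:A}
Let $\V$ be a holomorphic theory on $\C^d$ with a gap and a stress tensor $T$. Let $\lie f$ be its Lie algebra of flavor currents. The pair $(\V,T)$ determines an invariant polynomial $c$ of degree $d+1$ on $\lie{gl}_d\oplus\lie f$ with the following properties.
\begin{itemize}
\item[(1)] The higher Virasoro--Kac--Moody algebra $\lie{vir}_d(\lie f,c)$ has an $L_\infty$ action on $(\V,Q)$. The central element acts by $1$. On $H(\V)/\C\one$, formal vector fields act by the modes of $T$.
\item[(2)] The theory couples, to all orders, to a Beltrami differential and an $\lie f$-valued $(0,1)$-connection. The only anomaly is the multiple of the identity given by the Chern--Simons form of $c$.
\end{itemize}
\end{globaltheorem}

Our second result verifies the hypotheses for superconformal theories, which we define in section \ref{s:scft}.

\begin{globaltheorem}\label{thm:B}
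Consider a unitary superconformal field theory in dimension four or six whose free fields, if any, lie in chiral multiplets or hypermultiplets. Its holomorphic twist has a gap and a stress tensor. Hence a higher Virasoro algebra acts on its local operators.
\end{globaltheorem}

With maximal supersymmetry in six dimensions, the symmetry is expected to be Kac's exceptional Lie superalgebra $E(3|6)$ \cite{RW,HRSW}. We confirm this.

\begin{globaltheorem}\label{thm:C}
In a unitary $(2,0)$ theory without free fields, a central extension of the derived sections of $E(3|6)$ on the punctured $3$-disk has an $L_\infty$ action on $(\V,Q)$. On $H(\V)/\C\one$, the subalgebra $E(3|6)$ acts by the modes of the stress tensor multiplet.
\end{globaltheorem}

The proof has an analytic half and an algebraic half. In section \ref{s:ren} we extend products of local operators across the diagonals, by the method of Epstein and Glaser \cite{EG} in its Euclidean form \cite{NST}. The failure of the extension to commute with $Q$ is an $L_\infty$ structure. In perturbation theory this is due to Fr\"ob \cite{Fr} and to Gaiotto, Kulp and Wu \cite{GKW}. We obtain it, together with a module structure on $\V$, from the axioms alone. In section \ref{s:currents} we construct a map into this $L_\infty$ algebra, as in the Noether theorem of Costello and Gwilliam \cite{CG}. The obstructions lie in Gelfand--Fuks cohomology with coefficients in local operators, and the gap forces all but the scalar one to vanish.

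Like the L\"uscher--Mack theorem, these results are axiomatic. We do not construct any interacting theory. In dimension four the computations of \cite{BW,W1} predict $c$ in terms of the two Weyl anomaly coefficients, and we do not derive that formula here.

\section{Holomorphic theories}\label{s:theories}

Our vector spaces carry a real degree and an independent parity, which governs signs. The shift $[1]$ changes both. An $L_\infty$ structure on $\F[-1]$ is written as an odd square-zero coderivation $\ell=\sum\ell_n$ of degree one on $\Sym\F$. We put $D=2d$, use coordinates $x=(z,\bar z)$ on $\R^D=\C^d$, and write $B_R$ for the open ball of radius $R$. The defining representation of $\lie{gl}_d$ is $V$.

\subsection{Higher Virasoro algebras}

We use the Dolbeault form of the Jouanolou model \cite{FHK}. Let $\mathcal J_d^{poly}$ be the dg subalgebra of $\Omega^{0,\bullet}(\C^d\setminus0)$ generated by the functions $z_i$ and $\bar z_i/|z|^2$. It is spanned by homogeneous forms, is stable under $\partial_i=\partial/\partial z_i$, and vanishes in degree $d$. Put
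\[
\mathcal J_d=\C[[z]]\otimes_{\C[z]}\mathcal J_d^{poly},\qquad
\lie{witt}_d=\mathcal J_d\otimes V,\qquad \lie w_d=\C[[z]]\otimes V .
\]
Let $\lie f$ be a Lie algebra. For $X=(\mu,\eta)$ in $\lie{witt}_d\ltimes(\mathcal J_d\otimes\lie f)$, let $\theta(X)$ be the pair formed by the Jacobian of $\mu$ and by $\eta$. It takes values in $\lie{gl}_d\oplus\lie f$, where $\lie{gl}_d$ is the Lie algebra of linear vector fields. For an invariant polynomial $c$ of degree $d+1$, let $\lie{vir}_d(\lie f,c)$ be the central extension defined by the graded antisymmetrization of
\begin{equation}\label{eq:cocycle}
\int_{S^{D-1}}c\big(\theta(X_0),\partial\theta(X_1),\dots,\partial\theta(X_d)\big),\qquad \partial=dz_i\,\partial_i .
\end{equation}
Up to normalization these are the cocycles of \cite{GW1,GW2}. We absorb universal nonzero constants into $c$.

\subsection{Axioms}

Let $G=\widetilde U(d)\times\R_{>0}$ act on $\C^d$ by rotations and dilations, where $\widetilde U(d)$ is the universal cover. Let $(\V,Q)$ be a complex on which $G$ and commuting translation operators $P_a$ act by cochain maps. Write $E_{ik}$ for the generators of $\lie{gl}_d$ and $\Delta$ for the generator of dilations. In complex coordinates the translations are $P_i,\bar P_i$, and we require
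\[
[E_{ik},P_j]=\delta_{kj}P_i,\qquad [E_{ik},\bar P_j]=-\delta_{ij}\bar P_k,\qquad[\Delta,P_a]=P_a .
\]
The \emph{weight} is $w=\sum E_{ii}$, and $\bar h=(\Delta-w)/2$.

\begin{definition}\label{def:theory}
A \emph{holomorphic theory} is such a complex, with products $Y_n$, satisfying the following axioms.
\begin{itemize}
\item[(A1)] One has $\V=\C\one\oplus\V_+$, where $\one$ is invariant and $\V_+=\bigoplus_{t>0}\V_t$ is a sum of eigenspaces of $\Delta$. Each $\V_t$ is a unitary representation of $\widetilde U(d)$, and $\bigoplus_{t\le N}\V_t$ is finite-dimensional for all $N$. One has $\bar h\ge0$. The differential is zero on $\ker\bar h$ and exact on the other eigenspaces of $\bar h$.
\end{itemize}
Put $\Vb=\prod_{t\geq 0}\V_t$. Let $\Hi_r\subset\Vb$ be the completion of $\V$, in each degree, for the Hilbert norm $\|r^{-\Delta}v\|$.
\begin{itemize}
\item[(A2)] For distinct points $y=(y_1,\dots,y_n)$, the product $Y_n(y)\colon\V^{\otimes n}\to\Vb$ is a cochain map. The products are covariant under permutations, translations and $G$. One has $Y_1(y)=e^{y\cdot P}$, and an input $\one$ may be omitted.
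\item[(A3)] If all $y_j\in B_R$, then for small $r$ the product $Y_n$ extends to a smooth map from a neighborhood of $y$ to the bounded multilinear maps $\Hi_r^n\to\Hi_R$.
\item[(A4)] For small $r$, depending on $y$, and configurations $x^1,\dots,x^k$ in $B_r$,
\[
Y_k(y)\big(Y_{n_1}(x^1)(-),\dots,Y_{n_k}(x^k)(-)\big)=Y_{n_1+\dots+n_k}(y_1+x^1,\dots,y_k+x^k).
\]
\end{itemize}
\end{definition}

Axioms (A3) and (A4) express convergence of the operator product expansion. Boundedness is required only for very small balls. For free fields, $Y_n$ is the exponential of a Hilbert--Schmidt Wick contraction followed by the second quantization of a one-particle map. The norms of the contraction and of that map tend to zero with $r$, which gives (A3). Related axioms are studied in \cite{Mo}.

Put $M=H(\V_+)$, and let $M^m$ be its part of degree $m$. Projection onto $\ker\bar h$ is a quasi-isomorphism $\V_+\to M$ of $\C[P,\bar P]$-modules, where $\bar P$ acts on $M$ by zero.

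\subsection{Descent and modes}

The complex of \emph{local functionals} is
\[
\F=\Omega^\bullet\otimes\V[D],\qquad \ell_1=\nabla+Q,\qquad\nabla=d+dx_a\,P_a .
\]
It splits as $\Omega^\bullet\one\oplus\F_+$. More generally, for a complex $F$ of $\C[\partial,\bar\partial]$-modules, put
\[
\DR(F)=\Lambda(dx)\otimes F\otimes\V_+[D].
\]
Thus $\DR(C^\infty)=\F_+$. Filtering by form degree shows that replacing $\V_+$ by $M$ is a quasi-isomorphism.

Let $\mathcal P=\C[\partial_1,\dots,\partial_d]$, and let $F$ be a $\mathcal P$-module on which $\bar\partial$ acts by zero. Let $\DR_0(F)$ be the summand on which $\bar h=0$. Here $dz_i$ and $F$ have $\bar h=0$, and $d\bar z_i$ has $\bar h=-1$. This summand is quasi-isomorphic to the Koszul complex $\Lambda(dz)\otimes F\otimes M[D]$. If $F$ is free, then so is $F\otimes M$, and
\begin{equation}\label{eq:h}
H(\DR_0(F))=h(F)[d],\qquad h(F)=d^dz\otimes(F\otimes M)/(\partial_i+P_i).
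\end{equation}

Let $a\in M=h(\mathcal P)$ and let $k$ be a multi-index. The map $\mathcal P\to\C[z]$ with $1\mapsto z^k$ sends a representative of $a$ to a closed $f\in\F_+$ with polynomial coefficients. Choose a radial cutoff $\chi$ equal to $1$ near $0$, and put
\[
\Big(\oint f\Big)v=-\int d\chi\wedge Y_2(x,0)\big(f(x)\otimes v\big).
\]
The induced operator on $M$ depends only on the class of $f$. We call it the \emph{mode} $a_{(k)}$. The class $a_{(k)}b$ has degree $|a|+|b|-d+1$ and weight $w(a)+w(b)-d-|k|$.

\begin{definition}
A \emph{stress tensor} is a collection $T_1,\dots,T_d\in M^{d-1}$ of parity $d-1$, transforming as $V\otimes\det$, such that
\[
T_{i(0)}=P_i,\qquad T_{i(e_k)}=E_{ik}\qquad\text{on }M .
\]
A \emph{flavor current} is a class of degree and parity $d-1$ that transforms as $\det$. Write $\lie f$ for the space of flavor currents. A class is \emph{integral} if $\widetilde U(d)$ acts on it through $U(d)$. The theory \emph{has a gap} if every integral class in $M$ of weight at most $d$ and degree at most $d-1$ is a flavor current.
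\end{definition}

\section{Renormalized products}\label{s:ren}

In this section $\V$ is any holomorphic theory. We make $\F[-1]$ into an $L_\infty$ algebra and show that its homogeneous sections on $\R^D\setminus0$ act on $\V$.

\subsection{Extension across the diagonals}

Call a $\Vb$-valued distribution $u$ on a cone \emph{almost homogeneous} of order $\kappa$ if
\[
S_\lambda u(x)=\lambda^{\kappa-\Delta}u(\lambda x)
\]
is a polynomial in $\log\lambda$. All our distributions take values in a single degree.

\begin{lemma}\label{lem:ext}
Let $u$ be almost homogeneous on $\R^N\setminus0$ and $\Hi_1$-valued on a punctured ball. Then $u$ has an almost homogeneous extension to $\R^N$ which, for every $r>0$, is $\Hi_r$-valued near $0$.
\end{lemma}

\begin{proof}
The components in $\V_t$ with $t<\kappa$ are finitely many scalar distributions, homogeneous up to logarithms. Any such distribution has an extension of the same kind \cite[Lemma 4.1]{HW}. So assume that only $t\ge\kappa$ occurs.

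The coefficients of the polynomial $S_\lambda u$ are linear combinations of finitely many $S_{\lambda_j}u$ with $\lambda_j\ge1$. They are therefore $\Hi_1$-valued on a fixed punctured ball. Take a radial cutoff $\chi$ supported in that ball, and define the extension by
\[
\tilde u(\phi)=\lim_{\epsilon\to0}u\big((1-\chi(x/\epsilon))\phi\big).
\]
For $\epsilon/2\le\epsilon'\le\epsilon$, the terms at $\epsilon$ and $\epsilon'$ differ by
\[
\epsilon^N\epsilon^{\Delta-\kappa}(S_\epsilon u)\big(\psi\cdot\phi(\epsilon\,\cdot)\big),
\]
where $\psi$ lies in a bounded family of test functions on a fixed annulus. The $\Hi_1$-norm of this is at most $C\epsilon^N(1+|\log\epsilon|)^p\|\phi\|_{C^l}$, for fixed $C,p,l$. So the limit exists, and the construction commutes with $S_\lambda$. Finally, $\tilde u(x)=r^{\Delta-\kappa}(S_r\tilde u)(x/r)$ and $r^\Delta\Hi_1=\Hi_r$.
\end{proof}

A Hilbert-valued distribution is locally a derivative of a continuous function. We may therefore apply a bounded multilinear map to such distributions in disjoint sets of variables.

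\begin{proposition}\label{prop:Y}
There are $\Vb$-valued distributions $\Y_I$ on $(\R^D)^I$, depending multilinearly on operators $(v_i)_{i\in I}$, with the following properties.
\begin{itemize}
\item[(R1)] On $B_R^I$ the distribution $\Y_I$ is $\Hi_R$-valued. For $|I|=1$ it is $Y_1$. An input $\one$ may be omitted.
\item[(R2)] Suppose the entries of $x^0$ take the distinct values $y_1,\dots,y_k$ on the subsets $I_1,\dots,I_k$. Then near $x^0$,
\begin{equation}\label{eq:fact}
\Y_I(x)=Y_k(y)\big(\Y_{I_1}(x-y_1),\dots,\Y_{I_k}(x-y_k)\big).
\end{equation}
\item[(R3)] The $\Y_I$ are covariant under permutations, translations and rotations, and almost homogeneous of order $\sum\Delta(v_i)$.
\end{itemize}
\end{proposition}

\begin{proof}
We induct on $|I|$, taking all $v_i\in\V_+$. Off the small diagonal one has $k\ge2$. By (A3), the right side of \eqref{eq:fact} then defines a distribution on $\prod_j(y_j+B_r)^{I_j}$ for small $r$. Let $x^1$ be a point of this set. Expand each $\Y_{I_j}$ at $x^1$ by (R2), and apply (A4), which extends to $\Hi_{r'}$ for small $r'$ by density. The result is the formula attached to $x^1$. Thus the local formulas agree on overlaps.

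They define a distribution $\Y^\circ$ off the small diagonal, satisfying (R1). It is covariant because the local formulas are. Applying $S_\lambda$ replaces each $\Y_{I_j}$ in \eqref{eq:fact} by $S_\lambda\Y_{I_j}$, so $\Y^\circ$ is almost homogeneous.

Let $x_*$ be the center of mass. By translation covariance, $\Y^\circ(x)=e^{x_*\cdot P}u(x-x_*)$, where $u$ is a distribution on $\{\sum x_i=0\}\setminus0$. By (A3) for $n=1$, it is $\Hi_1$-valued on a punctured ball. Extend it by lemma \ref{lem:ext}. The same case of (A3) gives (R1) along the diagonal.

It remains to make the extension equivariant. Only finitely many components involved a choice. Extending vanishing matrix coefficients by zero ensures equivariance for the kernel of $\widetilde U(d)\to U(d)$. We then average over $U(d)$ and over permutations.
\end{proof}

Integration defines a map of degree zero
\[
\Y\colon\Sym\F_c\longrightarrow\Vb
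\]
on compactly supported functionals. It vanishes unless every input is a top form. By Stokes' theorem, $\Y\ell_1=Q\Y$ on $\F_c$.

\subsection{The \texorpdfstring{$L_\infty$}{L-infinity} structure}

A \emph{local operation} is a $G$-equivariant map $\Sym^n\F_+\to\F$ which, for fixed operators $v_i$, is a polydifferential operator with constant coefficients. We extend it by zero when an input lies in $\Omega^\bullet\one$.

A \emph{contact term} is a continuous map $\Sym^n\F_{+,c}\to\Vb$ whose kernel is supported on the small diagonal. We require it to be equivariant for translations and rotations. We also require its conjugate by the dilation $\lambda$ to be polynomial in $\log\lambda$, for fixed $v_i$. Local operations and contact terms both form complexes, with differential written $[\ell_1,-]$.

\begin{lemma}\label{lem:contact}
The map $a\mapsto\Y a$ from local operations to contact terms is a surjective quasi-isomorphism.
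\end{lemma}

\begin{proof}
Let $X=(\Lambda(dx)\otimes\V_+)^{\otimes n}$. Let $\mathcal D$ be the ring of constant coefficient differential operators on $(\R^D)^n$, with $\partial_a$ acting as the total derivative. Up to shift, the local operations are
\[
\Hom_{G\times S_n}\big(X,\ \Lambda(dx)\otimes\mathcal D\otimes\V\big).
\]
On a fixed homogeneous element of $X$, the kernel of a contact term is
\[
e^{x_n\cdot P}\sum_\beta\partial^\beta\delta(x_1-x_n,\dots,x_{n-1}-x_n)\,u_\beta .
\]
The scaling condition forces $u_\beta$ to be an eigenvector of $\Delta$, with eigenvalue a constant minus $|\beta|$. So the sum is finite and exactly homogeneous. The contact terms are therefore
\[
\Hom_{G\times S_n}\big(X,\ d^Dx\otimes(\mathcal D\otimes\V)/(\partial_a+P_a)\big).
\]
The module $\mathcal D\otimes\V$ is free over the operators $\partial_a+P_a$. Its Koszul complex is thus a finite resolution of this quotient. All the representations are semisimple, so $\Hom_{G\times S_n}(X,-)$ preserves exactness. The rest of the differential preserves the form degree of the output. Hence we have a finite resolution by complexes, and the lemma follows.
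\end{proof}

\begin{theorem}\label{thm:Linf}
There are local operations $\ell_2,\ell_3,\dots$ such that
\begin{equation}\label{eq:ward}
\ell^2=0,\qquad Q\Y=\Y\ell .
\end{equation}
Any two choices of $(\Y,\ell)$ are related by an $L_\infty$ isomorphism whose linear term is the identity and whose other terms are local operations.
\end{theorem}

\begin{proof}
Let $\ell'=\ell_1+\dots+\ell_{n-1}$ satisfy \eqref{eq:ward} on $\Sym^{<n}$. On $\Sym^n$ put
\[
e=Q\Y-\Y\ell',\qquad o=(\ell')^2 .
\]
Both vanish if an input lies in $\Omega^\bullet\one$, since $\Y$ simply integrates such an input. The map $o$ is a closed local operation.

We claim that $e$ is a contact term. Only its support needs proof. Take inputs supported near a point off the small diagonal, and group them into clusters $F=F_1\cdots F_k$. By locality, $\ell'$ acts on one cluster at a time. By \eqref{eq:fact}, $e(F)$ is a sum of products $Y_k$, each containing a factor $(Q\Y-\Y\ell')(F_j)$. These factors vanish by induction. The Leibniz rule for $Q$ applies here because $Q$ commutes with truncation in $\Delta$, and both $\Y(F_j)$ and $Q\Y(F_j)$ lie in $\Hi_r$ once $F_j$ is translated to the origin.

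Since $[\ell_1,e]=-\Y o$, lemma \ref{lem:contact} provides $\ell_n$ with $\Y\ell_n=e$ and $[\ell_1,\ell_n]=-o$. This is \eqref{eq:ward} on $\Sym^n$.

Given a second choice $(\tilde\Y,\tilde\ell)$, we solve $\Y\Phi=\tilde\Y$ and $\ell\Phi=\Phi\tilde\ell$ in the same way. If $\Phi'$ is a solution on $\Sym^{<n}$, take $e=\tilde\Y-\Y\Phi'$ and $o=\ell\Phi'-\Phi'\tilde\ell$. Again $e$ is a contact term and $[\ell_1,e]=-\Y o$.
\end{proof}

\subsection{The action on local operators}

Let $\F^\circ\subset\F(\R^D\setminus0)$ be spanned by the elements $\alpha\otimes v$ with $\alpha$ homogeneous of integer degree. It is closed under $\ell$.

\begin{theorem}\label{thm:module}
The complex $\V$ is an $L_\infty$ module over $\F^\circ[-1]$, with structure maps $\rho_n\colon\Sym^n\F^\circ\otimes\V\to\V$. If $\ell_1f=0$, then $\rho_1(f)$ induces $\oint f$ on cohomology. The element $\alpha\one$ acts through $\rho_1$ alone, as the constant term in $\epsilon$ of $\int_{|x|=\epsilon}\alpha$.
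\end{theorem}

\begin{proof}
We repeat the construction with an operator $v$ fixed at the origin. For homogeneous functions $s_i$ on $\R^D\setminus0$ and operators $v_i$, we define almost homogeneous distributions $\M_I$ on $(\R^D)^I$, with values in $\Hi_R$ on $B_R^I$. Put $\M_\emptyset=v$. Near a nonzero point, with clusters $I_0$ at the origin and $I_j$ at $y_j\neq 0$, put
\begin{equation}\label{eq:factM}
\M_I(x)=\prod_{i\notin I_0}s_i(x_i)\cdot Y_{k+1}(y,0)\big(\Y_{I_1}(x-y_1),\dots,\Y_{I_k}(x-y_k),\M_{I_0}(x)\big).
\end{equation}
These formulas glue as in proposition \ref{prop:Y}. If all $v_i\in\V_+$, extend across $0$ by lemma \ref{lem:ext} on a basis of inputs, and symmetrize. For an input $s_i\one$, take the tensor product with the Hadamard finite part of $s_i(x_i)$. This is consistent with \eqref{eq:factM}.

Let $\F'$ be the space of sections of $\F$ on $\R^D\setminus0$ which have bounded support and agree near $0$ with an element of $\F^\circ$. We call that element the germ. The coefficients of such a section are sums of products $\phi s$, with $\phi$ a test function that is constant near $0$. Pairing $\M_I$ with the $\phi$'s defines
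\[
\M\colon\Sym\F'\otimes\V\to\Vb .
\]
This is well defined, since \eqref{eq:factM} lets us absorb $s$ into $\phi$ whenever $\phi$ vanishes near $0$.

Put $\rho_0=Q$, and define $\rho_n$ inductively by
\begin{equation}\label{eq:rho}
Q\M(F;v)=\M(\ell F;v)+\sum_{F=F'F''}\pm\,\M\big(F';\rho(F'')v\big),\qquad F\in\Sym^n\F' .
\end{equation}
The new term is the one with $F''=F$. We must check that it depends only on germs and lies in $\V$.

Suppose that one input has zero germ, so that the support of $F$ avoids $0\in(\R^D)^n$. Use a partition of unity by functions constant near $0$ to reduce to a set on which \eqref{eq:factM} holds. There $\rho_n(F)v$ vanishes, by \eqref{eq:ward} for the outer clusters and by induction for $I_0$. So $\rho_n$ depends only on germs. Its conjugate by a dilation is polynomial in $\log\lambda$. On homogeneous germs and homogeneous $v$ it therefore takes values in one eigenspace of $\Delta$, and hence in $\V$.

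Equation \eqref{eq:rho} says $Q\M=\M(\ell+\rho)$, so $\M(\ell+\rho)^2=0$. If $(\ell+\rho)^2$ vanishes on $\Sym^{<n}\F'\otimes\V$, it maps $\Sym^n\F'\otimes\V$ into $\V$, where $\M$ is the identity. Thus $(\ell+\rho)^2=0$.

Taking $F=\chi f$ in \eqref{eq:rho} gives the formula for $\rho_1(f)$. An input $\chi\alpha\one$ factors out of $\M$ as a finite part integral. So it acts only through $\rho_1$, as minus the finite part of $\int d(\chi\alpha)$. Stokes' theorem finishes the proof.
\end{proof}

\section{Algebras of currents}\label{s:currents}

We first identify the bracket that $\ell_2$ induces on cohomology. We then give a criterion for lifting a Lie algebra of cohomology classes to $\F$, and check it for the stress tensor. Since $\Omega^\bullet\one$ is central, $\F_+=\F/\Omega^\bullet\one$ inherits the operations $\ell_n$. They have constant coefficients, so they define natural maps
\[
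\DR(F_1)\otimes\dots\otimes\DR(F_n)\to\DR(F_1\otimes\dots\otimes F_n).
\]
For $\mathcal P$-modules these preserve $\DR_0$.

\subsection{The bracket on cohomology}

\begin{lemma}\label{lem:bracket}
For free $\mathcal P$-modules, $\ell_2$ induces the following bracket on \eqref{eq:h}, up to Koszul signs:
\[
[p\otimes a,\;p'\otimes b]=\sum_k\frac{\partial^kp}{k!}\otimes p'\otimes a_{(k)}b .
\]
\end{lemma}

\begin{proof}
One has $h(\mathcal P)=M$ and $h(\mathcal P\otimes\mathcal P)=\mathcal P\otimes M$. By naturality the formula holds for some products $a_{[k]}b$. We must identify them with the modes.

Let $f$ represent $z^k\otimes a$. For any $F$, the operation $\ell_2(f,-)$ maps $\DR(F)$ to $\DR(\C[z]\otimes F)$. We compare $F=\mathcal P$ with $F=\C[\partial,\bar\partial]$, the distributions supported at $0$. The Koszul resolution of $\mathcal P$ over $\C[\partial,\bar\partial]$ maps to $\mathcal P$, and also onto its last term $\C[\partial,\bar\partial][d]$. Since $\bar P$ acts by zero on $M$, these maps match the class of $d^dz\otimes p\otimes b$, for $p\in\C[z]$, with a universal nonzero multiple of $d^Dx\otimes p\otimes b$. It follows that
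\[
\Y\ell_2(f,g)=a_{[k]}b\quad\text{in }M,\qquad\text{where } g=\delta(x)\,d^Dx\otimes b .
\]
By translation covariance, smearing $\Y_{\{1,2\}}$ in one variable makes it smooth in the other. So \eqref{eq:ward} applies to $\chi f\cdot g$, and gives
\[
\Y\ell_2(f,g)=Q\Y(\chi f\cdot g)-\Y\big((d\chi\wedge f)\cdot g\big).
\]
The class of the right side is $a_{(k)}b$.
\end{proof}

Thus $[a_\lambda b]=\sum_k\lambda^ka_{(k)}b/k!$ makes $M[d-1]$ a Lie conformal algebra in $d$ variables \cite{BDK}.

\subsection{Lifting}

An \emph{algebra of currents} consists of three pieces of data:
\begin{itemize}
\item a finite-dimensional unitary super-representation $\lie s$ of $\widetilde U(d)$, on which we set $\Delta=w$;
\item an equivariant Lie bracket on $\mathcal O\otimes\lie s$, given by a holomorphic bidifferential operator with constant coefficients;
\item an equivariant map $\iota\colon\lie s\to d^dz\otimes M^{d-1}$ such that $p\otimes s\mapsto p\otimes\iota(s)$ takes this bracket to that of lemma \ref{lem:bracket}.
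\end{itemize}
Put $\lie g=\C[[z]]\otimes\lie s$ and $\mathcal L=\Omega^{0,\bullet}\otimes\lie s$. Then $\lie g$ acts on $M$ by modes.

Let $C^n$ be the continuous Chevalley--Eilenberg $n$-cochains of $\lie g$. For $n\ge1$ this is a free $\mathcal P$-module. The element $\iota\in h(C^1)$ solves the Maurer--Cartan equation in $h(C^{>0})[d-1]$. By lemma \ref{lem:bracket}, the twisted differential
\[
d_\iota=d_{CE}+[\iota,-]
\]
is induced by the differential of $C^\bullet(\lie g;M)$. Let $\mathsf H^{n,m}$ be its rotation invariant cohomology in arity $n$, with coefficients in $M^m$.

An element $\omega\in\Lambda(dz)\otimes C^{>0}$ is a sum of holomorphic polydifferential operators. We use the same letter for its $\Omega^{0,\bullet}$-multilinear extension to $\mathcal L$. Finally, put
\[
\curv(I)=d_{CE}I+\sum_n\frac1{n!}\,\ell_n(I,\dots,I).
\]

\begin{proposition}\label{prop:lift}
Suppose that $\mathsf H^{n,m}=0$ for $n\ge2$ and $m\le d-2$. Then there are $G$-equivariant, constant coefficient, polydifferential operators $I_n\colon\Sym^n(\mathcal L[1])\to\F$, with $I_1$ representing $\iota$, such that
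\[
\curv(I)=\omega\,\one .
\]
Here $\omega\in\Lambda(dz)\otimes C^{>0}$ is an invariant cocycle of degree $2d+1$. Its class is independent of all choices, and any invariant representative of that class may be used.
\end{proposition}

\begin{proof}
\emph{Step 1: existence modulo the unit.} Consider the complete $L_\infty$ algebra $\prod_{n\ge1}\DR(C^n)^G[-1]$. By \eqref{eq:h}, the $\ell_1$-cohomology of $\DR(C^n)^G$ is the invariant part of $h(C^n)[d]$. A class with coefficients in $M^m$ has degree $n+m-d$.

Let $I_1$ represent $\iota$. Since $\iota$ is a Maurer--Cartan element, we can choose $I_2$ so that the curvature begins in arity three. Suppose that it begins with a term $K_n$ of arity $n\ge3$. The Bianchi identity, in arities $n$ and $n+1$, gives $\ell_1K_n=0$ and $d_\iota[K_n]=0$. As $K_n$ has degree one, its coefficients lie in $M^{d+1-n}$, and $d+1-n\le d-2$.

By hypothesis, $[K_n]=d_\iota[N]$ for an $\ell_1$-closed $N$ of arity $n-1\ge2$. Replace $I$ by $I-N$. Terms quadratic in $N$ have arity at least $2n-2>n$, so the new $K_n$ is $\ell_1$-exact. A change of $I_n$ removes it. Each $I_n$ changes finitely often, so we obtain a solution.

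\emph{Step 2: uniqueness.} Two solutions agree in arity one after a gauge transformation. Suppose that they first differ in arity $n\ge2$, by $N$. Then $\ell_1N=0$ and $d_\iota[N]=0$, and the coefficients of $[N]$ lie in $M^{d-n}$. Hence
\[
N=d_{CE}N'+\ell_2(I_1,N')+\ell_1N'',
\]
where $N'$ is $\ell_1$-closed of arity $n-1$. The gauge transformation generated by $N'+N''$ makes the solutions agree through arity $n$. These transformations converge, so the solution is unique up to gauge.

\emph{Step 3: the central term.} Now regard $I$ as taking values in $\V$. Its curvature is $\omega\one$. The form $\omega$ contains no $d\bar z$, by $G$-invariance, and is closed by the Bianchi identity. Gauge transformations do not change a central curvature, and neither do the isomorphisms of theorem \ref{thm:Linf}. Adding a central term to $I$ changes $\omega$ by the corresponding coboundary. Together with step 2, this proves the assertions about the class of $\omega$.

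\emph{Step 4: Dolbeault forms.} Let $\tilde C$ be the cochains of the dg Lie algebra of jets of $\mathcal L$ at $0$. Constant coefficient polydifferential operators $\Sym^n(\mathcal L[1])\to\F$ are the elements of $\Lambda(dx)\otimes\tilde C^n\otimes\V$. Restriction $\tilde C^n\to C^n$ to holomorphic jets is a surjective quasi-isomorphism, by the formal Poincar\'e lemma. So the kernel of restriction on invariant operators is acyclic in each arity.

Lift $I$ arbitrarily. The difference $\curv(I)-\omega\one$ lies in this kernel, and its term of lowest arity is closed by the Bianchi identity. We remove it one arity at a time.
\end{proof}

\begin{corollary}\label{cor:action}
Under the same hypothesis, the central extension of $\mathcal J_d\otimes\lie s$ by $\int_{S^{D-1}}\omega$ acts on $\V$. The subalgebra $\lie g$ acts on $M$ by modes. On compactly supported sections of $\mathcal L$, the generating function $Z=\Y(e^I)$ satisfies
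\[
(Q+d_{CE})Z=\Big(\int_{\C^d}\omega\Big)Z .
\]
\end{corollary}

\begin{proof}
The maps $I_n$ send $\mathcal J_d^{poly}\otimes\lie s$ into $\F^\circ$. Compose them with theorem \ref{thm:module}. The curvature $\omega\one$ then acts as the scalar $\int_{S^{D-1}}\omega$. The action is homogeneous and $\Delta\ge0$. So on a given operator only finitely many homogeneous components of each input contribute, and the action extends to $\mathcal J_d\otimes\lie s$. The last formula follows from \eqref{eq:ward} and the identity $(\ell+d_{CE})e^I=\curv(I)\,e^I$.
\end{proof}

\subsection{The stress tensor}

Now assume that $\V$ has a gap and a stress tensor.

\begin{lemma}\label{lem:TT}
For $J,J'\in\lie f$ one has $[J_\lambda J']=J_{(0)}J'\in\lie f$, and
\[
[T_{i\,\lambda}T_j]=(P_i+\lambda_i)T_j+\lambda_jT_i,\qquad[T_{i\,\lambda}J]=(P_i+\lambda_i)J .
\]
Hence $\partial_i\mapsto-T_i$ and $J\mapsto J$ define an algebra of currents with $\lie g=\lie w_d\ltimes\lie f[[z]]$.
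\end{lemma}

\begin{proof}
The displayed terms come from the definition of a stress tensor. All coefficients of these brackets are integral classes of degree $d-1$. By the gap, those of weight less than $d$ vanish, and those of weight $d$ lie in $\lie f$. This leaves only a possible quadratic term in $[T_{i\,\lambda}T_j]$. By equivariance it is $\lambda_i\lambda_jJ$ for some $J\in\lie f$. The quadratic part of the skew-symmetry relation $[T_{i\,\lambda}T_j]=-[T_{j\,-\lambda-P}T_i]$ gives $J=-J$.
\end{proof}

\begin{lemma}\label{lem:vanish}
For this algebra of currents, $\mathsf H^{n,m}=0$ when $n\ge2$ and $m\le d-2$.
\end{lemma}

\begin{proof}
Only the integral part $N$ of $M^m$ contributes to invariants. By the gap, $N$ has weights greater than $d$. The weights of $C^\bullet$ are at least $-d$, since its only generators of negative weight are the $d$ odd generators dual to the $\partial_i$. The Euler vector field acts on $C^\bullet(\lie g;N)$ as minus the total weight, and so invertibly. By Cartan's formula, this complex is acyclic.

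It follows that the Koszul complex $\Lambda(dz)\otimes C^\bullet(\lie g;N)$ is acyclic. Its part of positive arity computes $\mathsf H^{n,m}$ in total degree $n+d$. The quotient $\Lambda(dz)\otimes N$ lies in degrees at most $d$. The long exact sequence gives the lemma.
\end{proof}

The scalar anomaly is described by the following known computation; compare \cite{W2}.

\begin{lemma}\label{lem:CS}
The invariant cohomology of $\Lambda(dz)\otimes C^{>0}$ in degree $2d+1$ is the space of invariant polynomials $c$ of degree $d+1$ on $\lie{gl}_d\oplus\lie f$. The class of $c$ has a representative $\omega_c$ whose $d$-form component is $\pm c(\theta,\partial\theta,\dots,\partial\theta)$.
\end{lemma}

\begin{proof}
Let $\mu^i\in C^1$ be dual to $\partial_i$. By Cartan's formula, the substitution $\mu^i\mapsto\mu^i\pm dz_i$ turns the differential $d_{CE}$ on $\Lambda(dz)\otimes C^\bullet$ into $d_{CE}+dz_i\partial_i$. Since $\lie{gl}_d$ acts trivially on $H^\bullet(\lie g)$, the invariant cohomology is $H^\bullet(\lie g)$.

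The projection $\theta\colon\lie g\to\lie{gl}_d\oplus\lie f$ has curvature $\pm\mu^i\partial_i\theta$. It induces a quasi-isomorphism from the Weil algebra of $\lie{gl}_d\oplus\lie f$, truncated above polynomial degree $d$, to $C^\bullet$. This is the theorem of Gelfand and Fuks \cite{Fu} for $\lie f=0$, and of Khoroshkin \cite{Kh} in general. The Weil algebra is acyclic, so taking Chern--Simons forms identifies the invariant polynomials of degree $d+1$ with $H^{2d+1}(\lie g)$. The term with $d$ curvatures gives the stated component.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:A}]
By lemmas \ref{lem:TT} and \ref{lem:vanish}, proposition \ref{prop:lift} applies. By lemma \ref{lem:CS} we may take $\omega=\omega_c$, for a unique $c$. Since $\mathcal J_d$ vanishes in degree $d$, only the component of type $(d,d-1)$ contributes to $\int_{S^{D-1}}\omega_c$. This is the cocycle \eqref{eq:cocycle}. Both assertions now follow from corollary \ref{cor:action}.
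\end{proof}

\section{Superconformal field theories}\label{s:scft}

In this section $D=4$ or $6$. The facts we quote about superconformal multiplets are tabulated in \cite{CDI}.

A \emph{unitary superconformal field theory} is a unitary representation $\V$ of $\lie{su}(2,2|1)$ or $\lie{osp}(8^*|2)$, with products satisfying (A2)--(A4). We assume a unique vacuum, finitely many states below each dimension, and the usual relation between spin and statistics. The products are covariant under Euclidean motions, dilations and $R$-symmetry, and the supercharges act as derivations. Theories with more supersymmetry are included by restriction.

We also require $\V$ to contain a stress tensor multiplet $\mathcal S$ that generates these symmetries. We use only the following standard properties of it.
\begin{itemize}
\item[(S1)] The relations of the $\C[P,\bar P]$-module $\mathcal S$ are the conservation laws, and they give a free resolution of length one. The $R$-charge $\rc$, normalized below, is at most $d-1$ on $\mathcal S$.
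\item[(S2)] Each infinitesimal motion, supercharge or $R$-symmetry $X$ has a Noether current $j_X$. This is a $\nabla$-closed $\mathcal S$-valued $(D-1)$-form with $\oint j_X=X$, equivariant in $X$ for the bosonic symmetries. Its coefficients are affine linear, and are constant if $X$ commutes with translations. If $[Q,X]=0$, then $Qj_X$ is $\nabla$ of a form with coefficients of the same kind.
\end{itemize}

\subsection{The twist and the gap}

Let $\varepsilon$ be the physical scaling dimension, and let $s_i$ generate rotation in the $z_i$-plane. Choose a supercharge $Q$ with all $s_i=-\frac12$, and of highest $R$-symmetry weight when $D=6$. Normalize the $R$-charge $\rc$ so that $Q$ has charge one, and use it as the degree. Put
\[
\Delta=\varepsilon-\tfrac12\rc,\qquad E_{ii}=s_i+\tfrac12\rc ,
\]
and let the other $E_{ik}$ be ordinary rotations. These operators commute with $Q$. Up to a positive factor,
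\begin{equation}\label{eq:bps}
\{Q,Q^\dagger\}=\varepsilon-\sum s_i-\tfrac{d+1}2\,\rc=2\bar h .
\end{equation}
Averaging over rotations gives $\varepsilon\ge\frac{d+1}2\rc$, so $\Delta\ge\frac23\varepsilon$. Axiom (A1) follows by Hodge theory. In each degree the norms defined by $\Delta$ and by $\varepsilon$ are proportional. So $\V$ is a holomorphic theory, called the \emph{holomorphic twist}.

\begin{proposition}\label{prop:gap}
Under the hypothesis of theorem \ref{thm:B}, the twist has a gap. If $D=6$ and there are no free fields, then $M^m=0$ for $m<2$. In that case $M^2$ has weights at least $3$, and its part of weight $3$ is $\lie f$.
\end{proposition}

\begin{proof}
Let $v\in M$ be a highest weight vector for $\lie{gl}_d$. The root vectors $e_i+e_j$ of $\lie{so}(D)$ lower $\bar h$, so they kill $v$. Hence $v$ is a highest weight vector for $\lie{so}(D)$. Free chiral multiplets and free hypermultiplets contain no integral states, so we may ignore them.

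Let $D=4$, and let $v$ be integral of spin $(j_1,j_2)$, where $2j_2=s_1+s_2$. Then $w$ is an integer and $2j_1\equiv w\pmod 2$. By \eqref{eq:bps},
\[
\rc=w-2j_2,\qquad\varepsilon=\tfrac32w-j_2 .
\]
A conformal primary which is neither the vacuum nor a free field satisfies $\varepsilon>j_1+j_2+1$ \cite{Ma}. So do its descendants, since a translation raises $j_1+j_2$ by at most one. Thus
\[
j_1+2j_2+1<\tfrac32w .
\]
This is impossible for $w\le1$. If $w=2$ and $\rc\le1$, it forces $j_2=\frac12$ and $j_1=0$. So $v$ is a flavor current.

Let $D=6$. The highest weight of the superconformal primary of a unitary multiplet satisfies $\varepsilon-\sum s_i\ge4$, unless the multiplet is the vacuum or consists of free fields \cite{Mi,CDI}. Every supercharge has $\sum s_i\le\frac12$, so the inequality holds throughout the multiplet. By \eqref{eq:bps}, $v$ has $\rc\ge2$. If $\rc=2$, then $w=3+\sum s_i$. Since $s_1\ge s_2\ge|s_3|$, we have $w\ge3$, with equality only if $s=0$. In that case $v$ is a flavor current.
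\end{proof}

\subsection{The twisted stress tensor}

\begin{proposition}\label{prop:T}
Under the hypothesis of theorem \ref{thm:B}, $H(\mathcal S)$ contains a stress tensor.
\end{proposition}

\begin{proof}
Let $F$ be the space of constants or of affine linear functions. By (S1), the complex $(\Lambda(dx)\otimes F\otimes\mathcal S,\nabla)$ is exact in form degrees at most $D-2$. Let $X$ be $P_i$ or $E_{ik}$. By (S2) and this exactness, we can add forms of lower degree to $j_X$ to obtain an $\ell_1$-closed element $\hat\jmath_X$. Its class is unique, and so depends equivariantly on $X$. It has $\bar h=0$. The lower forms do not contribute to the integral, so $\oint\hat\jmath_X=X$.

The class lies in total degree $2d-1$ of $\Lambda(dz)\otimes F^{hol}\otimes H(\mathcal S)$, where $F^{hol}$ denotes the holomorphic functions in $F$. Since $\rc\le d-1$ on $\mathcal S$, it belongs to
\[
d^dz\otimes\big(F^{hol}\otimes H^{d-1}(\mathcal S)\big)/(\partial_i+P_i).
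\]
Write $[\hat\jmath_{P_i}]=1\otimes T_i$, with the $T_i$ chosen equivariantly. Translation equivariance gives $\partial_l[\hat\jmath_{E_{ik}}]=\delta_{kl}[\hat\jmath_{P_i}]$. Using the relation $z_k\otimes P_ia=-\delta_{ik}\otimes a$, we obtain
\[
[\hat\jmath_{E_{ik}}]=z_k\otimes T_i+1\otimes J_{ik},
\]
where $J_{ik}$ is integral of weight $d$. By the gap and equivariance, $J_{ik}=\delta_{ik}J$. Replace $T_i$ by $T_i-P_iJ$. Then $[\hat\jmath_{E_{ik}}]=z_k\otimes T_i$, so $T_{i(0)}=P_i$ and $T_{i(e_k)}=E_{ik}$.
\end{proof}

Propositions \ref{prop:gap} and \ref{prop:T} prove theorem \ref{thm:B}.

\subsection{The \texorpdfstring{$(2,0)$}{(2,0)} theories}

Now suppose that $\lie{osp}(8^*|4)$ acts, and that $\mathcal S$ is its stress tensor multiplet. Recall from \cite{K} that $E(3|6)=\C[[z]]\otimes\lie s$, where
\[
\lie s=V\oplus\lie{sl}_2\oplus\Pi\big(V^*\otimes{\det}^{1/2}\otimes\C^2\big).
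\]
Its even part is $\lie w_3\ltimes\lie{sl}_2[[z]]$, which acts naturally on the odd part. The bracket of odd elements is a bidifferential operator whose vector field component is the wedge product.

\begin{proof}[Proof of theorem \ref{thm:C}]
The supercharge $Q$ commutes with an $\lie{sl}_2$ of $R$-symmetries. It also anticommutes with six supercharges $q^{\alpha i}$, of type $V^*\otimes\det^{1/2}\otimes\C^2$, which satisfy
\begin{equation}\label{eq:susy}
\{q^{\alpha i},q^{\beta j}\}=\epsilon^{\alpha\beta}\epsilon^{ijk}P_k .
\end{equation}
As in proposition \ref{prop:T}, their Noether currents give classes $J^{\alpha\beta}$ and $G^{\alpha i}$ in $H^2(\mathcal S)$, whose zero modes are these symmetries. Their weights are $3$ and $\frac72$.

The only fields in $\mathcal S$ with $\rc=2$ are a triplet of scalars, a doublet of spinors and one $R$-current, of dimensions $4$, $\frac92$ and $5$. So the weight $4$ part of $H^2(\mathcal S)$ is spanned by $T_k$ and $P_kJ^{\alpha\beta}$. Note that $P_k$ is injective on $\lie f$, because $T_{k(2e_k)}P_kJ=2J$.

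We show that all brackets among $T,J,G$ are forced. Those not involving $G$ are given by lemma \ref{lem:TT}. By proposition \ref{prop:gap}, $M^2$ has no weights below $3$. So $[T_\lambda G]$ and $[J_\lambda G]$ are determined by the actions of $P$, $\lie{gl}_3$ and $\lie{sl}_2$.

Next, $G_{(0)}G=qG$ lies in $H(\mathcal S)$, the first modes of $G$ send $G$ into $\lie f$, and the higher modes kill it. By equivariance and \eqref{eq:susy},
\[
[G^{\alpha i}{}_\lambda G^{\beta j}]=\epsilon^{ijk}\big(\epsilon^{\alpha\beta}T_k+\gamma\,P_kJ^{\alpha\beta}+\lambda_kK^{\alpha\beta}\big),
\]
with $\gamma\in\C$ and $K^{\alpha\beta}\in\lie f$. Skew-symmetry gives $K=2\gamma J$. Now apply \eqref{eq:susy} to $J$, using $qJ=-J_{(0)}G$. The terms in $PJ$ say that a universal multiple of $\gamma$ equals one. This determines $\gamma$.

The same argument applies to the generators of $E(3|6)$, which have the same types and satisfy \eqref{eq:susy}. So the two sets of brackets agree, and $T,J,G$ define an algebra of currents with $\lie g=E(3|6)$. Since $M^m=0$ for $m<2$, the hypothesis of proposition \ref{prop:lift} holds. Corollary \ref{cor:action} gives the action of a central extension of $\mathcal J_3\otimes\lie s$.
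\end{proof}

\end{document}
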